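\documentclass[prl,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A stable spiral wave with an anti-phased core in strongly coupled trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a square lattice of trapped ions have shown a spiral wave whose core oscillates in anti-phase. In this work, we prove that such a wave exists and is asymptotically stable on every $N\times N$ lattice with $N\ge5$, for every nonlinear frequency shift $c$, once the coupling $b$ is strong. For $|c|\le1$ it suffices that $b\ge CN^2$ with an absolute constant $C$. We obtain the profile, the two frequencies and the core radius, which tends to about $0.23N$. The wave therefore survives as $b\to\infty$, where it had been reported to disappear. We also prove that it forms through a linear instability of the ordinary spiral. At arbitrary coupling, we bound the width of the core from below by a multiple of $\min(N,\sqrt b)$.
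\end{abstract}

\maketitle

Spiral waves organize the dynamics of many oscillatory and excitable media. In continuous media, and above all in the complex Ginzburg-Landau equation (CGLE), their structure and instabilities have been studied in detail \cite{ara02,san20}. The standard spiral of the CGLE has a single frequency, and its amplitude vanishes at a phase singularity in the center.

Lattices of oscillators allow other kinds of core, but fewer results have been proved for them. Paullet and Ermentrout established stable rotating waves for phase oscillators and for weakly coupled $\lambda$-$\omega$ oscillators \cite{pau}, and Bramburger studied the infinite lattice in the weak-coupling limit \cite{bra16}. Allen and Cross analyzed spirals in a phase model with partly reactive coupling \cite{all13}. In all these states the oscillators share one frequency. With nonlocal coupling the core may instead become incoherent, which gives a spiral wave chimera \cite{shi04,mar10}.

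Lee and Cross showed that trapped ions under laser heating and cooling obey a discrete CGLE with purely reactive coupling, and that a finite perturbation can excite an anti-phase pulse \cite{lee11}. Simulating this model in two dimensions, Li, Li, Zhu, Zhang and Yang found a spiral wave with an anti-phased core (SWAPC) \cite{li11}. They attributed its formation to this excitability. They saw the core grow with the coupling, concluded that a finite lattice has no SWAPC when the coupling is strong enough, and left the size of the core as an open problem. Their evidence is numerical, and we know of no later proof that the state exists for any parameters.

In this work we give a proof for strong coupling. We use resonant averaging, which has been developed for the CGLE in Refs.~\cite{hua14,kos16}, and the classical idea that two modes coexist when they saturate each other weakly \cite{lam64,end76}. The main difficulty is that all $N^2$ modes have the same linear gain and many are nearly resonant. We control them by a count of resonances that is uniform in $N$.

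The model is
\begin{equation}\label{model}
\dot A_{j,k}=ib\,(A_{j-1,k}+A_{j+1,k}+A_{j,k-1}+A_{j,k+1}-4A_{j,k})+A_{j,k}-(1+ic)|A_{j,k}|^2A_{j,k},
\end{equation}
with $1\le j,k\le N$ and $b>0$. The boundaries are open (no-flux): $A_{0,k}=A_{1,k}$, $A_{N+1,k}=A_{N,k}$, and likewise in $k$. We write the coupling term as $-ibHA$ and put $h=\pi/N$, $x=(j-\frac12)h$, $y=(k-\frac12)h$ and $\chi=(-1)^{j+k}$. The modes and eigenvalues of $H$ are
\[
e_{p,q}=\cos px\cos qy,\qquad \lambda_{p,q}=\mu_p+\mu_q,\qquad \mu_p=2-2\cos ph,\qquad 0\le p,q\le N-1 .
\]
We use the same formulas for other integer indices, so that $e_{N-p,N-q}=\chi\sin px\sin qy$ and $\mu_{N-p}=4-\mu_p$. Let
\[
U=\cos x+i\cos y,\qquad V=2\chi\sin x\sin y,\qquad \mu=\mu_1,\qquad \epsilon=\frac1{b\mu}\le\frac{N^2}{4b}.
\]
The mode $U$ is a vortex with eigenvalue $\mu$. The mode $V$ is a checkerboard peaked at the center, and it has the largest eigenvalue, $\lambda_V=8-2\mu$. We set $\Lambda=\lambda_V-\mu$. Distances are measured in the norm $\|\sum a_{p,q}e_{p,q}\|=\sum|a_{p,q}|$, which bounds the modulus at every site.

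\emph{Theorem 1. Let $N\ge5$ and let $c$ be real. There are $\epsilon_0,\delta_0>0$ such that, for $\epsilon<\epsilon_0$, Eq.~(\ref{model}) has a solution $A(t)=e^{-i\omega t}W(\Omega t)$ with $W$ of period $2\pi$ and}
\begin{equation}\label{swapc}
W(\phi)=\sqrt{\tfrac{20}{29}}\;U+\sqrt{\tfrac{4}{29}}\;e^{-i\phi}\,V+O(\epsilon),\qquad
\omega=c+b\mu+O(\epsilon),\qquad \Omega=b\Lambda+O(\epsilon).
\end{equation}
\emph{Every solution starting within $\delta_0$ of this orbit converges exponentially to $e^{i\alpha}A(t+t_0)$ for some real $\alpha,t_0$. For $|c|\le1$, the numbers $\epsilon_0,\delta_0$ and the constants in $O(\epsilon)$ are independent of $N$ and $c$. In that case the conclusion holds for all $b\ge CN^2$, with $C$ an absolute constant.}

This solution is a SWAPC. On the edge of the lattice the second term of $W$ is at most $(2/\sqrt5)\tan(h/2)<0.3$ times the first, so the phase winds once around the edge at all times. Near the center $U$ vanishes, and neighbors oscillate in anti-phase at the much higher frequency $\omega+\Omega$. The leading-order profile has amplitude $4/\sqrt{29}\simeq0.74$ at the center and $\sqrt{20/29}\simeq0.83$ at the middle of an edge. The core, defined as the region where the second term dominates, is
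\begin{equation}\label{core}
4\sin^2x\,\sin^2y>5(\cos^2x+\cos^2y).
\end{equation}
It is nearly a disk. Its radius is $(N/\pi)\arcsin\frac23\simeq0.232N$ along the axes and about $0.228N$ along the diagonals, whatever the value of $c$.

The phase singularity can also be located. On the sublattice $\chi=\pm1$, the leading-order profile vanishes where $U/(\sin x\sin y)=\mp(2/\sqrt5)e^{-i\phi}$. Along each ray from the origin of the $(\cos x,\cos y)$ plane, the left side has fixed argument and its modulus increases from $0$ to $\infty$. Each sublattice profile thus has exactly one zero. The two zeros lie opposite each other on the boundary of the core and go around it with period $2\pi/\Omega$. This produces an annulus of recurrent low amplitude, like the one seen in Ref.~\cite{li11}. The state is not a rigid rotation and, unlike a chimera, it is coherent everywhere.

To prove Theorem 1, we first remove the nonresonant terms. All constants below are independent of $b$, and also of $N$ and $c$ when $|c|\le1$. The norm satisfies $\|fg\|\le\|f\|\|g\|$ by the product formula for cosines, and $e^{-itH}$ is an isometry. The variable $B=e^{ict}A$ obeys
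\[
\dot B=-ibHB+(1+ic)(B-B\bar BB).
\]
Expand the three factors of $B\bar BB$, and then their product, in modes. A term with input eigenvalues $\lambda_1,\lambda_2,\lambda_3$ and output eigenvalue $\lambda_4$ has detuning $\Delta=(\lambda_1-\lambda_2+\lambda_3-\lambda_4)/\mu$. We call it resonant if $|\Delta|\le\kappa$. For $|c|\le1$ we take $\kappa=1/10$. For $|c|>1$ we take $\kappa\le1/10$ so small, depending on $N$, that resonant terms have $\Delta=0$.

Let $R(B)$ be the sum of the resonant terms, and $\Phi(B)$ the sum of the others, each divided by its detuning. These come from real-trilinear maps of norm at most $1$ and $1/\kappa$. The linear flow contributes $-ibH\Phi-i\epsilon^{-1}(|B|^2B-R)$ to $\dot\Phi$. Hence the near-identity change $z=B+i\epsilon(1+ic)\Phi(B)$ gives
\begin{equation}\label{nf}
\dot z=-ibHz+(1+ic)\,[z-R(z)]+\epsilon G(z).
\end{equation}
Here $G$ commutes with constant phase rotations and is bounded, with its first two derivatives, on $\|z\|\le10$. We call Eq.~(\ref{nf}) without $G$ the truncated equation.

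The resonances are governed by the gaps
\[
g_p=\frac{\mu_{p+1}-\mu_p}{\mu}=\frac{\sin[(p+\frac12)h]}{\sin(h/2)}=g_{N-1-p}.
\]
Since $N\ge5$, we have $\mu<0.39$ and
\begin{equation}\label{gaps}
g_0=1,\qquad g_1=3-\mu>2.6,\qquad g_p\ge g_2=5-5\mu+\mu^2>g_1+\tfrac12\quad(2\le p\le N-3).
\end{equation}
The eigenspaces for $0$, $\mu$, $2\mu$ and $\lambda_V$ are therefore spanned by $e_{0,0}$, by $U$ and $\bar U$, by $e_{1,1}$, and by $V$. Each of these eigenvalues is at distance at least $\mu$ from all others, and for $\lambda_V$ the distance exceeds $2.6\mu$.

Inputs from the span of $U,\bar U,V$ give $\lambda_1-\lambda_2+\lambda_3\in\{\mu,\lambda_V,\mu-\Lambda,\lambda_V+\Lambda\}$. The last two values lie far outside the spectrum, so this span is invariant under the truncated equation. Let $\langle\cdot\rangle$ be the lattice average. From $\langle\cos mx\rangle=0$ for $0<m<2N$, we get $\langle|U|^2\rangle=\langle V^2\rangle=1$ and
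\begin{equation}\label{avg}
\langle|U|^4\rangle=\tfrac54,\quad \langle V^4\rangle=\tfrac94,\quad \langle|U|^2V^2\rangle=\tfrac12,\quad
\langle U^4\rangle=-\tfrac34,\quad \langle|U|^2U^2\rangle=\langle V^2U^2\rangle=0 .
\end{equation}
By the last two identities, the span of $U$ and $V$ is invariant as well. With $z=e^{-i\theta}(rU+se^{-i\phi}V)$, the amplitudes on it satisfy
\begin{equation}\label{lv}
\dot r=r\left(1-\tfrac54r^2-s^2\right),\qquad \dot s=s\left(1-r^2-\tfrac94s^2\right).
\end{equation}
Two equilibria concern us: the ordinary spiral $(r^2,s^2)=(\frac45,0)$, and the SWAPC $(r_*^2,s_*^2)=(\frac{20}{29},\frac4{29})$. At both $\dot\theta=b\mu$, and at the second $\dot\phi=b\Lambda$. The matrix $\left(\begin{smallmatrix}5/4&1\\1&9/4\end{smallmatrix}\right)$ is positive definite, so the SWAPC is linearly stable in Eq.~(\ref{lv}). It also attracts the whole quadrant $r,s>0$, because the derivative of $r^2-r_*^2\ln r^2+s^2-s_*^2\ln s^2$ is $-2$ times the quadratic form of this matrix at $(r^2-r_*^2,s^2-s_*^2)$.

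We next linearize the truncated equation in the other directions, at either equilibrium. Add $e^{-i\theta}(w\bar U+\zeta)$ to $z$, with $\zeta$ orthogonal to $U,\bar U,V$. Equation (\ref{avg}) and $\frac54r^2+s^2=1$ show that $w$ decouples and obeys
\begin{equation}\label{w}
\dot w=-\tfrac14(1+ic)\,r^2\,(5w-3\bar w).
\end{equation}
With $\rho=r^2|U|^2+s^2V^2$, the equation for $\zeta$ is
\begin{equation}\label{lin}
\dot\zeta=-ib(H-\mu)\zeta-(1+ic)K(\phi)\zeta,\qquad
K(\phi)\zeta=[(2\rho-1)\zeta]+[r^2U^2\bar\zeta]+[2rse^{-i\phi}UV\bar\zeta].
\end{equation}
The brackets keep only the resonant terms. If $\lambda$ and $\lambda'$ are the input and output eigenvalues, the three conditions are $\lambda'=\lambda$, $\lambda+\lambda'=2\mu$ and $\lambda+\lambda'=\mu+\lambda_V$, each to within $\kappa\mu$. The omitted terms $UV\zeta$, $\bar UV\zeta$ and $V^2\bar\zeta$ can be resonant only for $\lambda=\mu$ or $\lambda=\lambda_V$, owing to the gap below $\lambda_V$. The gaps also show that $K$ has no output along $U,\bar U,V$. Moreover, the second bracket involves only $e_{0,0}$ and $e_{1,1}$, and no bracket connects these two modes with the rest.

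We shall use a simple fact. If a real-linear operator $J$ is symmetric and positive definite for the product $(f,g)=\mathrm{Re}\langle\bar fg\rangle$, then solutions of $\dot\eta=-(1+ic)J\eta$ decay exponentially for every $c$, since
\begin{equation}\label{lyap}
\frac{d}{dt}(\eta,J\eta)=-2(J\eta,J\eta).
\end{equation}
This settles Eq.~(\ref{w}). It also settles the orthonormal pair $e_{0,0},2e_{1,1}$, for which the resonance is exact and the substitution $\zeta=e^{-ib(H-\mu)t}\eta$ removes the fast term. On this pair, $K$ has an antilinear off-diagonal entry of modulus $r^2|\langle2e_{1,1}U^2\rangle|=r^2$. Its diagonal entries are $\frac{19}{29},\frac{33}{29}$ at the SWAPC and $\frac35,\frac75$ at the ordinary spiral. It is positive definite because $19\cdot33>20^2$ and $3\cdot7>4^2$.

There remain the modes other than $e_{0,0},e_{1,0},e_{0,1},e_{1,1},V$. We show that at the SWAPC each of them is damped more strongly than it feeds other modes. For the first bracket,
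\[
29(2\rho-1)=19+12\cos2x+12\cos2y+8\cos2x\cos2y .
\]
Multiplication by $\cos2x$ shifts $p$ to $p\pm2$ with coefficients $\frac12$. The shift $1\to-1$ reproduces the mode, and $N-1\to N+1$ reproduces it with the opposite sign. Every other shift changes $\mu_p$ by at least $(1+g_1)\mu$. The first bracket of $29K$ thus has the diagonal entries
\[
d_{p,q}=19+12(\sigma_p+\sigma_q)+8\sigma_p\sigma_q,\qquad \sigma_1=\tfrac12,\quad\sigma_{N-1}=-\tfrac12,\quad\sigma_p=0\ \text{otherwise}.
\]
Each of its other resonant terms has modulus $2$, and raises one of $\mu_p,\mu_q$ while lowering the other. A mode has at most two such terms. It has at most one if $p=N-1$ and $q\ge1$. No such term starts or ends at $(N-1,0)$, because the only candidate partner, $(N-3,2)$, is detuned by $g_2-1$.

For the third bracket,
\[
29\cdot2r_*s_*UV=8\sqrt5\,\chi\,(\sin2x\sin y+i\sin x\sin2y).
\]
Multiplying $e_{p,q}$ by this function gives eight terms $e_{N-p',N-q'}$, with coefficients of modulus $2\sqrt5$. We call them $x$-moves when $(p',q')=(p\pm2,q\pm1)$ and $y$-moves when $(p',q')=(p\pm1,q\pm2)$, the signs being independent. A move can be resonant only if
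\[
|D-1|\le\tfrac1{10},\qquad D=(\mu_{p'}-\mu_p+\mu_{q'}-\mu_q)/\mu .
\]
The following four facts, and their mirror images under $p\leftrightarrow q$, count the resonant moves.

(i) \emph{If $p,q\ge1$, at most one $x$-move and at most one $y$-move are resonant.} Put $S_p=\cot(h/2)\sin ph\ge2-\mu/2$. The $x$-moves have
\[
D=(4-\mu)\cos ph+\cos qh\pm(2-\mu)S_p\pm S_q .
\]
Reversing one sign changes $D$ by more than $3$. If two moves with both signs opposite were resonant, their half sum and half difference would give $(4-\mu)|\cos ph|\le2.1$ and $(2-\mu)\sin ph\le1.1$. Then $1\le(2.1/3.6)^2+(1.1/1.6)^2<0.82$, which is false. The $y$-moves follow by symmetry.

(ii) \emph{The mode $(p,0)$ has at most two resonant moves for $2\le p\le N-2$, and four for $p=N-1$.} An $x$-move has $D=1+(\mu_{p\pm2}-\mu_p)/\mu$, so it is resonant only for $p=N-1$, $p'=N+1$. A $y$-move has $D=1+g_1+g_p$ or $D=1+g_1-g_{p-1}$. By Eq.~(\ref{gaps}), it is resonant only for $p'=p-1$ with $p=2$ or $p=N-1$. Each case occurs with both signs of $q'$.

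(iii) \emph{The mode $(N-1,q)$ with $2\le q\le N-2$ has at most one resonant move.} The $y$-moves with $q'=q-2$ have $D<0$. The other two have $D=g_q+g_{q+1}+1$ and $D=g_q+g_{q+1}-g_1$. Only the last can be resonant, and only for $q=N-2$. For that $q$ the $x$-moves have $D=g_1$ or $D<0$. The claim now follows from (i).

(iv) \emph{A resonant move that ends on $e_{N-1,0}$ starts from $(1,N-1)$ or $(2,N-2)$, and is the only resonant move of that mode.} Such a move has $(p',q')=(\pm1,N)$. It is an $x$-move with $q=N-1$ or a $y$-move with $q=N-2$, and resonance forces $p=N-q$. The $y$-moves of $(1,N-1)$ have $D=g_1$ or $D<0$. The $x$-moves of $(2,N-2)$ have $D\ge g_3\ge g_1$ or $D<0$. Again the claim follows from (i).

Now give $e_{N-1,0}$ and $e_{0,N-1}$ the weight $2$ in the norm, and all other modes the weight $1$. For each input mode, take the terms of $29K$ other than $d_{p,q}$, multiply their moduli by the weights of their outputs, add, and divide by the weight of the input. Calling the result $m_{p,q}$, we have shown, up to mirror images, that
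\[
\begin{array}{l|c|c}
\text{mode}&d_{p,q}&\text{upper bound on }m_{p,q}\\ \hline
p,q\le N-2&\ \ge19\ &4+4\sqrt5\\
(N-1,1)&17&2+4\sqrt5\\
(N-1,q),\ 2\le q\le N-2&13&2+2\sqrt5\\
(N-1,0)&13&4\sqrt5
\end{array}
\]
In every row $d_{p,q}-\sqrt2\,m_{p,q}\ge13-4\sqrt{10}>\frac13$. The imaginary diagonal terms in Eq.~(\ref{lin}) do not change the moduli of the mode coefficients. For $|c|\le1$ we have $|1+ic|\le\sqrt2$, so the weighted norm of these modes decays at least as fast as $e^{-t/87}$, for every $N$.

For $|c|>1$ only exact resonances are kept. With $\phi=b\Lambda t$, the substitution $\zeta=e^{-ib(H-\mu)t}\eta$ then gives $\dot\eta=-(1+ic)K(0)\eta$. The operator $K(0)$ is symmetric, because the resonance conditions are symmetric in $\lambda,\lambda'$. The table shows that solutions of $\dot\eta=-K(0)\eta$ decay, so $K(0)$ is positive definite and Eq.~(\ref{lyap}) applies.

We now restore the term $\epsilon G$. Near the SWAPC write $z=e^{-i\theta}(rU+se^{-i\phi}V+\xi)$, with $\xi$ orthogonal to $U$ and $V$, and let $Y=(r-r_*,s-s_*,\xi)$. By phase symmetry, Eq.~(\ref{nf}) becomes
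\[
\dot\theta=b\mu+f_1(Y,\phi),\qquad \dot\phi=b\Lambda+f_2(Y,\phi),\qquad \dot Y=L(\phi)Y+Q(Y,\phi).
\]
Here $L$ is the linearization just studied. The $f_i$ are $O(\|Y\|+\epsilon)$ and have bounded derivatives, and
\begin{equation}\label{Q}
Q(0,\phi)=O(\epsilon),\qquad \partial_YQ=O(\|Y\|+\epsilon).
\end{equation}
Take $\tau=\phi/(b\Lambda)$ as the time. This adds $-f_2\,(LY+Q)/(b\Lambda+f_2)$ to $Q$, which preserves Eq.~(\ref{Q}) because $\|L\|\le b\Lambda+O(1)$. We have shown that the propagator of $L(b\Lambda\tau)$ satisfies $\|P(\tau,\tau')\|\le C_1e^{-\gamma(\tau-\tau')}$ for $\tau\ge\tau'$, with constants $C_1,\gamma>0$. For small $\epsilon$, the map
\[
Y\mapsto\int_{-\infty}^{\tau}P(\tau,\tau')\,Q(Y(\tau'),b\Lambda\tau')\,d\tau'
\]
is thus a contraction on a ball of radius $O(\epsilon)$ in the continuous functions of period $2\pi/(b\Lambda)$. Its fixed point $Y_*$ is a periodic solution. Along it, $\dot\theta-b\mu$ and $\dot\phi-b\Lambda$ are periodic and $O(\epsilon)$. Integrating them and undoing the changes of variable gives Eq.~(\ref{swapc}).

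By Eq.~(\ref{Q}), $C_1\|\partial_YQ\|\le\gamma/2$ on a ball of fixed radius. Gronwall's inequality then gives $\|Y-Y_*\|=O(e^{-\gamma\tau/2})$ for all solutions starting in a smaller fixed ball. The quantities $dt/d\tau$ and $d\theta/d\tau$ also converge exponentially to their values along $Y_*$, and integrating the differences yields $t_0$ and $\alpha$. This proves Theorem 1.

The same equations tell us how the SWAPC forms. In Ref.~\cite{li11} an ordinary spiral appears first, and the anti-phased core then grows at its center. At strong coupling this sequence can be proved, and it needs no excitation threshold.

\emph{Theorem 2. Under the assumptions of Theorem 1, with $\epsilon_0$ reduced if necessary, Eq.~(\ref{model}) has a single-frequency spiral $e^{-i\omega_0t}[\sqrt{4/5}\,U+O(\epsilon)]$. Modulo the global phase it is hyperbolic, and its only unstable eigenvalues are one complex pair with real part $\frac15+O(\epsilon)$. There is $\delta>0$ such that almost every solution starting within $\delta$ of this spiral converges to the SWAPC. For $|c|\le1$ the constants are again independent of $N$ and $c$.}

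To see this, write $z=e^{-i\theta}(rU+\beta V+\xi)$ with $\beta$ complex, and let $Y=(r-\sqrt{4/5},\xi)$. At the ordinary spiral the third bracket of Eq.~(\ref{lin}) is absent and $5(2\rho-1)=3+4\cos2x+4\cos2y$. Apart from the four lowest modes, which were treated above, the modes therefore decouple, with damping rates $(3+4\sigma_p+4\sigma_q)/5$. This rate is $-\frac15$ for $V$ and at least $\frac15$ for the others. Hence
\[
\dot\beta=\left[-ib\Lambda+\tfrac15(1+ic)\right]\beta+Q_1,\qquad \dot Y=L_0Y+Q_2,\qquad \|e^{tL_0}\|\le C_1e^{-\gamma t}\quad(t\ge0),
\]
after adjusting $C_1$ and $\gamma$. The remainders $Q_1,Q_2$ are autonomous and satisfy Eq.~(\ref{Q}) in the variables $(\beta,Y)$. The linear part has a bounded inverse, so the contraction principle gives an equilibrium of size $O(\epsilon)$. The Jacobian there differs from the linear part by $O(\epsilon)$. The resolvent of $L_0$ is bounded by $2C_1/\gamma$ wherever the real part is at least $-\gamma/2$, so the statement on the eigenvalues follows.

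Let $\tilde\beta,\tilde Y$ be the deviations from this equilibrium, and use the equivalent norm $|\tilde Y|=\sup_{t\ge0}e^{\gamma t}\|e^{tL_0}\tilde Y\|$. While $m=\max(|\tilde\beta|,|\tilde Y|)\le\delta_1$, the one-sided derivatives satisfy
\[
\frac{d|\tilde Y|}{dt}\le-\gamma|\tilde Y|+a\,m,\qquad \frac{d|\tilde\beta|}{dt}\ge\frac15|\tilde\beta|-a\,m,\qquad a=O(\delta_1+\epsilon).
\]
Fix $\delta_1$ small, so that $a<\frac12\min(\gamma,\frac15)$ for small $\epsilon$, and take $\delta\ll\delta_1$. If $|\tilde\beta|\le|\tilde Y|$ for all time, the solution tends to the equilibrium. It then lies on the stable manifold, which has codimension two and measure zero. Otherwise $|\tilde\beta|>|\tilde Y|$ at some time. This inequality persists, and $|\tilde\beta|$ grows until it reaches $\delta_1$.

The plane $\xi=0$ is invariant for the truncated equation, so the $\xi$ component of $Q_2$ is $O((\delta_1+\epsilon)\|\xi\|+\epsilon)$. For small $\delta_1$, Gronwall's inequality keeps $\|\xi\|=O(\delta+\epsilon)$ up to the moment when $|\tilde\beta|=\delta_1$. At that moment $(r,|\beta|)$ lies in a fixed compact subset of the open quadrant. The flow (\ref{lv}) brings this set as close to $(r_*,s_*)$ as we wish in a fixed time. Since $e^{-ibHt}$ is an isometry, the solution of Eq.~(\ref{nf}) stays within $O(\delta+\epsilon)$ of the two-mode solution during that time. For small $\delta$ and $\epsilon_0$ it enters the basin given by Theorem 1, and Theorem 2 is proved.

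Finally we consider how the size of the core depends on $b$ when the coupling is not strong. If $\omega$ is the frequency of the arms, the core oscillation is the part of $W$ that differs from its mean. This part cannot be confined to a region much narrower than $\sqrt b$ sites, unless the lattice itself is that small.

\emph{Theorem 3. Let $N$, $b>0$ and $c$ be arbitrary. Let $e^{-i\omega t}W(\Omega t)$, with $\Omega\ne0$, solve Eq.~(\ref{model}), where $W$ is nonconstant, has period $2\pi$ and mean $W_0$, and satisfies $|W_{j,k}|\le M$. If $\ell$ consecutive columns carry at least $90\%$ of the time average of $\sum_{j,k}|(W-W_0)_{j,k}|^2$, then}
\begin{equation}\label{width}
\ell\ge\min\left\{\frac N5,\ \sqrt{\frac{b}{5\Gamma}}\right\},\qquad \Gamma=\sqrt{1+c^2}\,\max(1,3M^2-1).
\end{equation}

For the proof, let $\|\cdot\|_2$ be the Euclidean norm. Expand $W=\sum_nW_ne^{-in\phi}$ and put $E^2=\sum_{n\ne0}\|W_n\|_2^2$. The function $F(A)=(1+ic)(1-|A|^2)A$ has Lipschitz constant at most $\Gamma$ on the disk $|A|\le M$. Set $\nu_n=(\omega-c+n\Omega)/b$. For $n\neq0$, Eq.~(\ref{model}) says that $ib(H-\nu_n)W_n$ is the $n$th Fourier coefficient of $F(W)-F(W_0)$. By Parseval's identity,
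\begin{equation}\label{quasi}
\sum_{n\ne0}\|(H-\nu_n)W_n\|_2^2\le(\Gamma E/b)^2 .
\end{equation}
Expand each $W_n$ in the normalized modes $\cos qy$, with coefficients $u_{nq}(j)$, and extend these in $j$ by even reflection at the edges. On the component $\cos px$ of $u_{nq}$, the operator $H-\nu_n$ acts as $2(t_{nq}-\cos ph)$ for some real $t_{nq}$. Let $t'_{nq}$ be the point of $[-1,1]$ nearest to $t_{nq}$, let $T_\ell$ be the Chebyshev polynomial, and define
\[
v_{nq}(j)=u_{nq}(j-\ell)+u_{nq}(j+\ell)-2T_\ell(t'_{nq})\,u_{nq}(j).
\]
This operation multiplies the same component by $2[T_\ell(\cos ph)-T_\ell(t'_{nq})]$. Since $|T_\ell'|\le\ell^2$ on $[-1,1]$, Eq.~(\ref{quasi}) gives $\|v\|_2\le\ell^2\Gamma E/b$, the norm being summed over $n\ne0$, $q$ and $1\le j\le N$.

If $\ell\le N/5$, there is room for two further blocks of $\ell$ columns on one side of the given block. Let $E_0,E_1,E_2$ be the norms of $u$ on the three blocks in order, so that $E_0^2\ge0.9E^2$ and $E_1^2+E_2^2\le0.1E^2$. Evaluating $v$ on the middle block and using $|T_\ell|\le1$, we obtain
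\[
\sqrt{0.9}\,E\le E_0\le2E_1+E_2+\ell^2\Gamma E/b\le\sqrt{0.5}\,E+\ell^2\Gamma E/b .
\]
As $\sqrt{0.9}-\sqrt{0.5}>\frac15$, Eq.~(\ref{width}) follows.

In conclusion, the SWAPC is an exact and asymptotically stable two-frequency state of the strongly coupled ion lattice. It grows from the only unstable mode of the ordinary spiral. At bounded amplitude the width of its core is at least of order $\min(N,\sqrt b)$, and as $b\to\infty$ the radius of the state in Theorem 1 settles near $0.23N$. Theorems 1 and 2 concern large $b/N^2$, where the arm is nearly straight across the lattice, and we have not evaluated the constant $C$. They do not cover the simulations of Ref.~\cite{li11}, for which $N\gg\sqrt b$. Existence and stability in that regime, an upper bound on the core to match Eq.~(\ref{width}), and the breakup scenarios remain open.

\end{document}
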